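\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Xp}{\boldsymbol{X}}
\newcommand{\Yp}{\boldsymbol{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\VAR}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\weakly}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\runin}[1]{\bigskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Efficient Estimation of the Directed Information Rate\\
and Causality Tests for All Irreducible Finite-State Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
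Kontoyiannis and Skoularidou found the limit laws of a plug-in estimator of the directed information rate from $\Xp$ to $\Yp$, assuming that the pair is a finite Markov chain, that its transitions are positive, and that $\Yp$ is itself Markov. We remove the last two assumptions and then weaken the first. For every irreducible Markov pair, the maximum-likelihood estimator of the true rate is asymptotically Gaussian with the least possible variance. When that variance vanishes, the error is of order $1/n$, with a weighted $\chi^2$ limit. We characterize zero directed information by a finite list of equalities, which gives a likelihood ratio test with a $\chi^2$ limit for every pattern of zero transitions. For pairs generated by an irreducible hidden Markov chain with an unknown number of states, a single estimator is asymptotically Gaussian and efficient, and it attains the minimax rate $\sqrt{\tau/n}$, where $\tau$ is the relaxation time. The main tool is a forgetting theorem for all irreducible hidden Markov chains. It also shows that their entropy rate is infinitely differentiable in the nonzero transition probabilities.
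\end{abstract}

\section{Introduction}

{\bf Conditional independence and directed information.}
To test whether two finite-valued variables are conditionally independent given a third, one computes their empirical conditional mutual information from $n$ samples. Multiplied by $2n$, this is the likelihood ratio statistic, and it has a $\chi^2$ limit under the null hypothesis. For two time series $\Xp=\{X_t\}$ and $\Yp=\{Y_t\}$ with finite alphabets $A$ and $B$, the corresponding quantities are the directed information \cite{massey} and its rate,
$$I(X_1^n\to Y_1^n)=\sum_{t=1}^n I(Y_t;X_1^t\,|\,Y_1^{t-1}),
\qquad I(\Xp\to\Yp)=\lim_{n\to\infty}\frac1n I(X_1^n\to Y_1^n).$$
The difficulty in estimating the rate is that the conditioning involves the entire past of $\Yp$.

\runin{Estimation under a Markov assumption.}
Kontoyiannis and Skoularidou \cite{KS} take $(\Xp,\Yp)$ to be a Markov chain of order $k$ and study the empirical version of
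\begin{equation}\label{eq:trunc}
I(Y_0;X_{-k}^0\,|\,Y_{-k}^{-1}).
\end{equation}
Their main theorem \cite[Theorem~3.2]{KS} assumes that all transitions are positive and that $\Yp$ is also Markov of order $k$. It gives a Gaussian limit at rate $1/\sqrt n$ when $I(\Xp\to\Yp)>0$, and a $\chi^2$ limit at rate $1/n$ otherwise. They observe that irreducibility and aperiodicity can replace positivity in the Gaussian part.

The assumption on $\Yp$ is the serious one. One coordinate of a Markov chain is typically not Markov of any order \cite{SC}. Then (\ref{eq:trunc}) is only an upper bound on the rate, and its empirical version is in general inconsistent. If zero transitions are allowed, (\ref{eq:trunc}) can even be positive for every $k$ while the rate is zero; see Section~\ref{s:test}.

\runin{Main results.}
Irreducibility is our only standing hypothesis. Periodic chains and arbitrary zero patterns are allowed, and nothing is assumed about $\Yp$.

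For a Markov pair we use the directed information rate $\hat I_n$ of the fitted chain. Theorem~\ref{thm:mle} shows that
$$\sqrt n\,\big[\hat I_n-I(\Xp\to\Yp)\big]\weakly N(0,\sigma^2),$$
and it identifies the limit at scale $1/n$ whenever $\sigma^2=0$. Proposition~\ref{prop:null} shows that the rate is zero exactly when the law of the next output is constant on certain classes of states, which can be read off the transition graph. Theorem~\ref{thm:test} gives the resulting $\chi^2$ test. For positive chains this is the test of \cite{KS}.

We then let $(\Xp,\Yp)$ be the output of a hidden Markov chain about which nothing is known. Theorem~\ref{thm:hmm} gives a central limit theorem for one universal estimator, and a causality test that is valid at all sample sizes once the number of states is bounded. Theorem~\ref{thm:opt} shows that both estimators have the optimal variance for their respective model classes, and it determines the order of the minimax risk.

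The forgetting theorem behind these results is in Section~\ref{s:hmm}. The statistical results are in Section~\ref{s:DI}, and the proofs are in the Appendix.

\runin{Earlier work.}
The closest results are those of \cite{KS} and their extension to a confounding process \cite{TGSK}. Both need a Markov assumption on the marginal process in order to reach the true rate. So do the convergence rates of Jiao {\sl et al.}\ \cite{jiao}, whose universal estimators are consistent in general. Schamberg and Coleman \cite{SC} bound the bias that arises without this assumption. Santana and Ferreira \cite{SF} prove concentration inequalities for block estimators under coupling and non-nullness conditions. For Gaussian autoregressions, Gutknecht and Barnett \cite{GuB} obtain a weighted $\chi^2$ null limit for the analogue of $\hat I_n$. The role of the relaxation time in entropy estimation for Markov chains is studied in \cite{HJLWWY}. We know of no earlier central limit theorem for an estimator of the true rate of a general Markov pair, even a positive one.

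For hidden Markov chains, Birch \cite{birch} proved exponential convergence of entropy approximations under positivity, and Travers \cite{travers} did so under a path-mergeability condition. Han and Marcus \cite{HM} proved that the entropy rate is analytic under positivity conditions, and showed that analyticity can fail without them. Limit theorems for the log-likelihood, under additional hypotheses, are in \cite{han}. Our forgetting argument follows Birch's. The added ingredient is Lemma~\ref{lem:word}, which supplies for every irreducible chain a substitute for Kaijser's subrectangularity condition \cite{kaijser}. It is related to the minimal transition blocks of symbolic dynamics \cite{AQ,yoo}.

\runin{Methods and limitations.}
We use Gordin's martingale approximation \cite{gordin} and the likelihood theory of Markov chains \cite{billingsley}. The universal estimator has the form of the first estimator in \cite{jiao}, with a twice-universal mixture \cite{ryabko} over hidden Markov chains, as in \cite{GaB}. Passing limit theorems from the likelihood to a universal code is an idea from \cite{barron,K97}. The finite-sample test is in the spirit of universal inference \cite{WRB}.

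We do not obtain a $\chi^2$ limit when the pair is only hidden Markov. We also do not claim that the mixture is practical to compute, or that our risk bound has the best dependence on the number of states.

\section{Hidden Markov chains}\label{s:hmm}

\subsection{Preliminaries}

A {\em model} consists of a set $S$ of $s<\infty$ states and numbers $\theta(z,a,b,z')\ge0$. Each is the probability of moving from state $z$ to state $z'$ while emitting $(a,b)\in A\times B$. The quadruples $e=(z,a,b,z')$ with $\theta(e)>0$ form the {\em edge set} $\clE$. We always assume that the model is {\em irreducible}, that is, that this directed graph on $S$ is strongly connected. Let $\Theta(\clE)$ be the relatively open convex set of models with edge set exactly $\clE$. Let $Q$ be the transition matrix of the states and $\pi$ its stationary law.

Write $Z_t$ for the state at time $t$ and $T_t=(Z_{t-1},X_t,Y_t,Z_t)$ for the edge. We call $(\Xp,\Yp)$ a {\em hidden Markov pair}. It is a {\em Markov pair of order $k$} if $S\subseteq(A\times B)^k$ and $Z_t=(X_{t-k+1}^t,Y_{t-k+1}^t)$; in that case $Z_0$ is part of the data.

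Let $\PP$ be the two-sided stationary law, and put $\clF_t=\sigma(T_j:j\le t)$. An initial distribution $\mu$ is represented by the law $\PP_\mu$ with density $\mu(Z_0)/\pi(Z_0)$ with respect to $\PP$. This density is bounded and $\clF_0$-measurable, so moment bounds, almost sure statements and martingale properties after time $0$ carry over from $\PP$ to $\PP_\mu$. We write $P_\mu$ for the law of $(X_t,Y_t)_{t\ge1}$ under $\PP_\mu$, and $P_z$ when $Z_0=z$. For any law $P$ of the observations, let
$$P(y_1^n\|x_1^n)=\prod_{t=1}^nP(y_t|x_1^t,y_1^{t-1}),\qquad
P(x_1^n\|y_1^{n-1})=\prod_{t=1}^nP(x_t|x_1^{t-1},y_1^{t-1}).$$
The product of these two is $P(x_1^n,y_1^n)$.

Logarithms are natural, $\KL$ is relative entropy, and $\|\cdot\|_p$ is the $L^p$ norm. Constants $C<\infty$ and $\rho<1$ may change from line to line. They may depend on $\clE$ and $p$, but they are uniform in $\mu$ and over compact subsets of $\Theta(\clE)$. Constants $C_p$ depend only on $p$. We write $R_n=O_*(a_n)$ if $\|R_n\|_p\le Ca_n$ for every $p<\infty$.

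\subsection{Forgetting without positivity}

Let $U_t$ be either $Y_t$ or $(X_t,Y_t)$. For a state $z$ and a word $u$, let $z\cdot u$ be the set of states reached from $z$ along paths whose $U$-labels spell $u$. For the empty word this set is $\{z\}$. For $R\subseteq S$ put $R\cdot u=\bigcup_{z\in R}z\cdot u$. Two states are {\em $U$-siblings} if they belong to a common set $z\cdot u$.

\begin{lemma}\label{lem:word}
There is a nonempty word $w$, labeling at least one path, such that $z\cdot w=z'\cdot w$ whenever $z,z'$ are $U$-siblings and both sets are nonempty.
\end{lemma}

\begin{theorem}\label{thm:forget}
For $m\ge0$, let $\eta_m$ be the conditional law of $Z_0$ given $(Z_{-m},U_{-m+1}^0)$. Then
$$\EE\sum_{z\in S}|\eta_{m+1}(z)-\eta_m(z)|\le C\rho^m .$$
\end{theorem}

The conditioning on a remote state matters here. Without it the filter may never settle, as the example in Section~\ref{s:test} shows when $p_0=p_1$. With it, all the states that remain possible are siblings, and Lemma~\ref{lem:word} applies to them.

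\section{Directed information}\label{s:DI}

\subsection{The rate as a function of the model}

For $m\ge1$ define
$$\ell_t^{(m)}=\log\frac{\PP(Y_t\,|\,Z_{t-m},X_{t-m+1}^t,Y_{t-m+1}^{t-1})}{\PP(Y_t\,|\,Z_{t-m},Y_{t-m+1}^{t-1})},
\qquad I_m(\theta)=\EE\,\ell_t^{(m)} .$$
Note that $\ell_t^{(m)}$ is a function of $T_{t-m+1}^t$.

\begin{proposition}\label{prop:rate}
For every irreducible model the following hold.
\begin{itemize}
\item[$(i)$] As $m\to\infty$, $\ell_t^{(m)}$ converges a.s.\ to a limit $\ell_t$, and $\ell_t^{(m)}-\ell_t=O_*(\rho^m)$, with $\rho$ depending on $p$. Put $I=I(\theta)=\EE\,\ell_t$.
\item[$(ii)$] There are stationary adapted sequences $D_t=O_*(1)$ and $G_t=O_*(1)$ with
$$\ell_t-I=D_t+G_{t-1}-G_t,\qquad \EE[D_t|\clF_{t-1}]=0.$$
These properties determine $D_t$ uniquely.
\item[$(iii)$] For every initial distribution $\mu$, we have $I(\Xp\to\Yp)=I$ and
\begin{equation}\label{eq:V}
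V:=\EE D_1^2=\lim_{n\to\infty}\frac1n\VAR_\mu\Big[\log\frac{P_\mu(Y_1^n\|X_1^n)}{P_\mu(Y_1^n)}\Big].
\end{equation}
\item[$(iv)$] The function $I$ is $C^\infty$ on $\Theta(\clE)$. If $\phi:\clE\to\mathbb R$ satisfies $\EE[\phi(T_1)|Z_0]=0$, then
\begin{equation}\label{eq:deriv}
\frac{d}{d\epsilon}I\big(\theta(1+\epsilon\phi)\big)\Big|_{\epsilon=0}=\EE[D_1\phi(T_1)].
\end{equation}
\end{itemize}
\end{proposition}

Taking $\Xp=\Yp$ shows that the entropy rate of any irreducible hidden Markov chain is $C^\infty$ in its nonzero transition probabilities.

\subsection{The maximum-likelihood estimator}

Let $(\Xp,\Yp)$ be a Markov pair of order $k$. Let $N_n(e)$ count the occurrences of $e$ among $T_1,\dots,T_n$, and let $N_n(z)$ count those edges that leave $z$. The maximum-likelihood model is $\hat\theta_n(e)=N_n(e)/N_n(z)$, where $z$ is the initial state of $e$. We define
$$\hat I_n=I(\hat\theta_n)$$
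if the observed edges form a strongly connected graph on the visited states, and $\hat I_n=0$ otherwise. No knowledge of $S$ or $\clE$ is needed. Put
$$\bar D(T_1)=\EE[D_1|T_1],\qquad\sigma^2=\EE\bar D(T_1)^2\le V.$$
The Fisher information is the inner product $J(v,v')=\sum_e\pi(z)v(e)v'(e)/\theta(e)$ on the tangent space of $\Theta(\clE)$.

\begin{theorem}\label{thm:mle}
Let $(\Xp,\Yp)$ be an irreducible Markov pair of order $k$, with any initial distribution.
\begin{itemize}
\item[$(i)$] We have $n(\hat I_n-I)=\sum_{t=1}^n\bar D(T_t)+O_*(1)$. Consequently
$$\sqrt n\,(\hat I_n-I)\weakly N(0,\sigma^2),$$
all absolute moments converge, and $\limsup_n\sqrt{n/(2\log\log n)}\,|\hat I_n-I|=\sigma$ a.s.
\item[$(ii)$] If $\sigma^2=0$, then
$$2n(\hat I_n-I)\weakly\sum_j\lambda_j\xi_j^2,$$
where the $\xi_j$ are independent $N(0,1)$ variables and the $\lambda_j$ are the eigenvalues of the Hessian of $I$ at $\theta$ relative to $J$.
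\item[$(iii)$] If $I=0$, then $\sigma^2=0$. In that case exactly $\nu$ of the $\lambda_j$ are nonzero, with $\nu$ as in (\ref{eq:nu}) below, and they lie in $(0,1]$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Suppose $\Yp$ is Markov of order $k$. Then, up to a bounded term, the logarithm in (\ref{eq:V}) is the sum over $t$ of a fixed function of $T_t$. By Lemma~\ref{lem:mart} below, $D_t$ is then a function of $T_t$. So $\sigma^2=V$, and this is the variance found in \cite{KS}.
\item By Proposition~\ref{prop:rate}$(i)$, the limit laws are unchanged if $I(\hat\theta_n)$ is replaced by the finite sum $I_{m_n}(\hat\theta_n)$, provided $m_n/\log n\to\infty$.
\item With a confounding process $\Xp'$, as in \cite{TGSK}, the causally conditioned rate equals $I((\Xp,\Xp')\to\Yp)-I(\Xp'\to\Yp)$. Proposition~\ref{prop:rate} applies to both terms. So this rate is also smooth, and its maximum-likelihood estimator is asymptotically Gaussian by the delta method.
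\end{enumerate}

\subsection{Testing for causal influence}\label{s:test}

We stay with Markov pairs. Let $[z]$ be the class of $z$ under the equivalence relation generated by the $Y$-sibling relation. Siblings are found by a reachability search on $S\times S$, starting from the diagonal. Call $(z,a)$ a {\em context} if $\PP(Z_0=z,X_1=a)>0$. For a class $c$, let $n_c$ be the number of contexts $(z,a)$ with $z\in c$, and let $b_c$ be the number of possible values of $Y_1$ when $Z_0\in c$. Define
\begin{equation}\label{eq:nu}
K(\theta)=I(Y_1;X_1,Z_0\,|\,[Z_0]),\qquad\nu=\sum_c(n_c-1)(b_c-1).
\end{equation}

\begin{proposition}\label{prop:null}
For every irreducible Markov pair, $K/C\le I\le K$. In particular, $I(\Xp\to\Yp)=0$ if and only if the law of $Y_1$ given $(Z_0,X_1)=(z,a)$ depends only on $[z]$.
\end{proposition}

Compute the classes and the number $\hat\nu_n$ from the graph of observed edges. Let $\hat K_n$ be the conditional mutual information in (\ref{eq:nu}) under the empirical distribution of $T_1,\dots,T_n$, and put $\Delta_n=2n\hat K_n$. Given the classes, $\Delta_n$ is the likelihood ratio statistic for the hypothesis in Proposition~\ref{prop:null}.

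\begin{theorem}\label{thm:test}
Let $(\Xp,\Yp)$ be an irreducible Markov pair of order $k$, with any initial distribution. Then $\hat\nu_n=\nu$ eventually a.s., and:
\begin{itemize}
\item[$(i)$] if $I(\Xp\to\Yp)=0$, then $\Delta_n\weakly\chi^2(\nu)$;
\item[$(ii)$] if $I(\Xp\to\Yp)>0$, then $\Delta_n/(2n)\to K>0$ a.s.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Rejecting when $\Delta_n$ exceeds the $(1-\alpha)$-quantile of $\chi^2(\hat\nu_n)$ gives a test that is consistent against every alternative. Its asymptotic size is $\alpha$ if $\nu\ge1$. If $\nu=0$, then $\Delta_n=0$ eventually.
\item If all transitions are positive, two states are siblings exactly when they have the same $Y$-part. Then $K$ is (\ref{eq:trunc}) and $\nu=|B|^k(|A|^{k+1}-1)(|B|-1)$, as in \cite{KS}.
\item With zeros, the classes can be finer and the change is necessary. Let $X_t=X_{t-1}\oplus Y_{t-1}$ be binary, and let $Y_t$ be Bernoulli with parameter $p_{X_t}$, where $p_0\ne p_1$ lie in $(0,1)$. This chain is irreducible and aperiodic. Every class is a single state with a single context, so $I=K=0$. But both values of $X_0$ are compatible with every value of $Y_{-k}^{-1}$, so (\ref{eq:trunc}) is positive for all $k$. A $\chi^2$ test based on (\ref{eq:trunc}) therefore rejects with probability tending to one.
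\end{enumerate}

\subsection{Hidden Markov pairs}

For a finite alphabet $\mathcal A$ and $j\ge1$, draw a random model on the states $\{1,\dots,j\}$ as follows. Independently for each state, choose the joint law of the next symbol and the next state uniformly from the simplex. Start the model at state $1$, and let $W_{\mathcal A,j}$ be the resulting average law of the output. Put $W_{\mathcal A}=\sum_{j\ge1}2^{-j}W_{\mathcal A,j}$ and
$$\tilde I_n=\frac1n\log\frac{W_{A\times B}(Y_1^n\|X_1^n)}{W_B(Y_1^n)}.$$
This estimator depends only on the data and the alphabets.

\begin{theorem}\label{thm:hmm}
Let $(\Xp,\Yp)$ be any irreducible hidden Markov pair.
\begin{itemize}
\item[$(i)$] For every initial distribution, $n(\tilde I_n-I)=\sum_{t=1}^nD_t+O_*(\log(n+1))$. Consequently
$$\sqrt n\,(\tilde I_n-I)\weakly N(0,V),$$
all absolute moments converge, and $\limsup_n\sqrt{n/(2\log\log n)}\,|\tilde I_n-I|=\sqrt V$ a.s.
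\item[$(ii)$] If $I=0$, then $V=0$ and $\tilde I_n=O_*(\log(n+1)/n)$.
\item[$(iii)$] If $I=0$ and the model is stationary with at most $s$ states, then for all $\alpha\in(0,1)$,
$$\PP\Big\{n\tilde I_n>s^2|B|\log(n+1)+\log\frac1\alpha\ \text{ for some }n\ge1\Big\}\le\alpha .$$
If $I>0$, this threshold is a.s.\ exceeded for all large $n$.
\end{itemize}
\end{theorem}

\subsection{Optimality}

In this subsection all processes are stationary. For a sequence of estimators $\check I=\{\check I_n\}$ and $\theta\in\Theta(\clE)$, define the local risk
$$R(\check I,\theta)=\lim_{\delta\downarrow0}\ \liminf_{n\to\infty}\ \sup_{\theta'\in\Theta(\clE),\,|\theta'-\theta|\le\delta}n\,\EE_{\theta'}\big[\check I_n-I(\theta')\big]^2 .$$
For integers $s,\tau\ge1$, let $\mathcal H(s,\tau)$ be the class of irreducible models with at most $s$ states such that $\|Q^\tau g\|_{L^2(\pi)}\le\frac12\|g\|_{L^2(\pi)}$ whenever $\pi(g)=0$. The nonzero transition probabilities in this class may be arbitrarily small.

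\begin{theorem}\label{thm:opt}
Let $\check I$ be any sequence of estimators.
\begin{itemize}
\item[$(i)$] For every irreducible Markov pair, $R(\check I,\theta)\ge\sigma^2=R(\hat I,\theta)$.
\item[$(ii)$] For every irreducible hidden Markov pair, $\sup_\theta R(\check I,\theta)\ge V=\sup_\theta R(\tilde I,\theta)$. Here the suprema are over all irreducible models generating that pair.
\item[$(iii)$] There is an absolute constant $C_0$ such that, for all $n,s,\tau$ and all $\theta\in\mathcal H(s,\tau)$,
$$\|\tilde I_n-I\|_2\le C_0\Big[\sqrt{\frac\tau n}\,\log(2s|B|)+\frac{s^2|A||B|\log(n+1)}n\Big].$$
Conversely, if $s\ge2$, $|A|\ge2$ and $|B|\ge3$, then
$$\sup_{\theta\in\mathcal H(s,\tau)}\EE_\theta|\check I_n-I(\theta)|\ge\frac{\log2}{16}\Big(1+\frac n\tau\Big)^{-1/2}.$$
\end{itemize}
\end{theorem}

Thus, for such fixed $s,A,B$, the minimax risk has order $\min\{1,\sqrt{\tau/n}\}$, uniformly in $n$ and $\tau$. It is attained by $\tilde I_n$ truncated to $[0,\log|B|]$, without knowledge of $s$ or $\tau$.

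\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:word}}

Let $\rk(u)$ be the number of distinct nonempty sets among the $z\cdot u$, $z\in S$. Since $z\cdot uv=(z\cdot u)\cdot v$, we have $\rk(uv)\le\rk(u)$. Choose a nonempty word $w$ minimizing $\rk(w)$ subject to $\rk(w)\ge1$. Minimality gives the following property:
\begin{quote}
$(*)$ If $\rk(wv)\ge1$, then $R\mapsto R\cdot v$ takes the distinct nonempty sets $z\cdot w$ to distinct nonempty sets.
\end{quote}
Let $N$ be the largest size of any set $z\cdot u$. By irreducibility, for every nonempty $R\subseteq S$ there is a word $v$ with $|R\cdot v|\ge N$.

Suppose that $z,z'\in z_0\cdot u$ and that $R=z\cdot w$ and $R'=z'\cdot w$ are nonempty. Choose $v$ with $|R\cdot v|\ge N$. The set $z_0\cdot uwv$ contains both $R\cdot v$ and $R'\cdot v$, and it has at most $N$ elements. Hence $R'\cdot v\subseteq R\cdot v$. By $(*)$, the set $R'\cdot v$ is nonempty, so we can choose $v'$ with $|R'\cdot vv'|\ge N$. Now $R'\cdot vv'\subseteq R\cdot vv'=z\cdot wvv'$, and the last set has at most $N$ elements. So $R'\cdot vv'=R\cdot vv'$, and $(*)$ gives $R=R'$. \qed

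\subsection{Proof of Theorem~\ref{thm:forget}}

Condition on $Z_{-m-1}=z_0$ and $U_{-m}^0=u_{-m}^0$. Then $Z_{-m},\dots,Z_0$ is an inhomogeneous Markov chain, which we restrict to states of positive conditional probability. The law of its last state is $\eta_{m+1}$. By the Markov property of the model, the law of its last state given its first state is $\eta_m$. At time $t$ the chain lies in $z_0\cdot u_{-m}^t$, so its possible states at any one time are siblings.

Let $w$ be the word of Lemma~\ref{lem:word} and $L$ its length. Let $\theta_*=\min_{e\in\clE}\theta(e)$ and $\kappa=\theta_*^L$. Let $M(z,z')$ be the probability, starting from $z$, of emitting $w$ and arriving at $z'$. Suppose that $u_{t+1}^{t+L}=w$, where $-m\le t\le-L$. Every possible state $z$ at time $t$ has $z\cdot w\ne\emptyset$, so by the lemma all these sets equal a single set $R$. Also $\kappa\le M(z,z')\le1$ for $z'\in R$.

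Let $\beta(z')$ be the probability of emitting $u_{t+L+1}^0$ from $z'$. The conditional transition probability from $z$ at time $t$ to $z'\in R$ at time $t+L$ is
$$\frac{M(z,z')\beta(z')}{\sum_{z''\in R}M(z,z'')\beta(z'')}\ \ge\ \kappa\,\frac{\beta(z')}{\sum_{z''\in R}\beta(z'')}.$$
The right side is $\kappa$ times a probability vector that does not depend on $z$. So this step contracts total variation distance by the factor $1-\kappa$.

Divide the times $-m+1,\dots,0$ into $\lfloor m/L'\rfloor$ blocks of length $L'=s+L$ and a remainder. Let $N$ be the number of blocks in which $w$ occurs. We have shown that $\sum_z|\eta_{m+1}(z)-\eta_m(z)|\le2(1-\kappa)^N$. By irreducibility, each block contains $w$ with conditional probability at least $\theta_*^{L'}$ given the past. Therefore
$$\EE(1-\kappa)^N\le(1-\kappa\theta_*^{L'})^{\lfloor m/L'\rfloor},$$
which proves the theorem. \qed

\subsection{Three auxiliary lemmas}

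\begin{lemma}\label{lem:mart}
Let $f_t=f(T_{t-m+1}^t)$. There are stationary sequences $D_t$ and $G_t$, each a function of $T_{t-m+1}^t$, such that
$$f_t-\EE f_t=D_t+G_{t-1}-G_t,\qquad\EE[D_t|\clF_{t-1}]=0,\qquad\|D_t\|_p+\|G_t\|_p\le Cm\|f_t\|_p .$$
\end{lemma}

\begin{proof}
We may assume $\EE f_t=0$. Put $g(z)=\EE[f_m|Z_0=z]$, so that $\pi(g)=0$ and $\max|g|\le C\|f_t\|_1$. By irreducibility, $\mathrm{Id}-Q+\mathbf 1\pi$ is invertible. The vector $\gamma=(\mathrm{Id}-Q+\mathbf 1\pi)^{-1}g$ solves $\gamma-Q\gamma=g$. Set
$$G_t=\sum_{j=1}^{m-1}\EE[f_{t+j}|\clF_t]+\gamma(Z_t).$$
Since $\EE[f_{t-1+m}|\clF_{t-1}]=g(Z_{t-1})$, we get $\EE[f_t+G_t|\clF_{t-1}]=G_{t-1}$. Take $D_t=f_t+G_t-G_{t-1}$.
\end{proof}

\begin{lemma}\label{lem:compare}
$(a)$ Let $P,W$ be laws of the observations with $W(x_1^n,y_1^n)\ge e^{-r}P(x_1^n,y_1^n)$ for all strings of length $n$. Then, under $P$,
$$\Big\|\log\frac{P(Y_1^n\|X_1^n)}{W(Y_1^n\|X_1^n)}\Big\|_p\le r+C_p .$$
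$(b)$ Under any $\PP_\mu$, let $\eta$ be the conditional law of $Z_0$ given a $\sigma$-field $\clG\subseteq\clF_0$. Then
$$\Big\|\log\frac{P_{Z_0}(Y_1^n\|X_1^n)}{P_\eta(Y_1^n\|X_1^n)}\Big\|_p\le C_p\log(2s).$$
Both parts also hold for the laws of $Y_1^n$ alone.
\end{lemma}

\begin{proof}
$(a)$ Let $\Lambda$ be the logarithm in question, and let $\Lambda'=\log[P(X_1^n\|Y_1^{n-1})/W(X_1^n\|Y_1^{n-1})]$. By hypothesis $\Lambda+\Lambda'\le r$. Also
$$\EE e^{-\Lambda}\le\sum_{x_1^n,y_1^n}P(x_1^n\|y_1^{n-1})W(y_1^n\|x_1^n)=1,$$
and likewise $\EE e^{-\Lambda'}\le1$. So for $x>0$ we have $P(\Lambda<-x)\le e^{-x}$ and $P(\Lambda>r+x)\le P(\Lambda'<-x)\le e^{-x}$.

$(b)$ Given $\clG$ and $Z_0=z$, the observations have law $P_z$, and $P_\eta\ge\eta(z)P_z$. Apply $(a)$ conditionally with $r=-\log\eta(Z_0)$. Since $\EE[1/\eta(Z_0)]\le s$, the probability that $r>\log s+x$ is at most $e^{-x}$.

For the last assertion, take $A$ to be a single point.
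\end{proof}

\begin{lemma}\label{lem:limit}
Let $D_t=O_*(1)$ be a stationary $\{\clF_t\}$-martingale difference sequence with variance $\varsigma^2$, and let $S_n=\sum_{t=1}^nD_t+O_*(\log(n+1))$. Then, under every $\PP_\mu$, $S_n/\sqrt n\weakly N(0,\varsigma^2)$, all absolute moments converge, and $\limsup_n|S_n|/\sqrt{2n\log\log n}=\varsigma$ a.s.
\end{lemma}

\begin{proof}
The stationary chain is ergodic, so $n^{-1}\sum_{t\le n}\EE[D_t^2|\clF_{t-1}]\to\varsigma^2$ a.s. Bounded fourth moments give the Lindeberg condition. The martingale central limit theorem \cite[Corollary~3.1]{HH} therefore applies under $\PP_\mu$. Burkholder's inequality gives $S_n=O_*(\sqrt n)$, and hence convergence of moments. The remainder is $o(n^{1/4})$ a.s., by Markov's inequality and the Borel--Cantelli lemma. The last claim then follows from the law of the iterated logarithm for stationary ergodic martingale differences with finite variance \cite{stout}.
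\end{proof}

\subsection{Proof of Proposition~\ref{prop:rate}}

$(i)$ The variable $\ell_t^{(m)}$ is a signed sum of three terms $\log h_m$, where
$$h_m=\PP(O_t\,|\,Z_{t-m},U_{t-m+1}^{t-1}).$$
In two of them $U=(X,Y)$, with $O=(X,Y)$ or $O=X$. In the third, $O=U=Y$. In each case $h_m$ is the average of $\PP(O_t|Z_{t-1}=z)$ with respect to a time shift of $\eta_{m-1}$. So Theorem~\ref{thm:forget} gives $\EE|h_{m+1}-h_m|\le C\rho^m$. Also $\EE[1/h_m]\le|A||B|$, because $h_m$ is the conditional probability of the observed value of $O_t$.

Use the inequality $\log(1+x)\le2p\,x^{1/(2p)}$ and then Cauchy--Schwarz:
$$\EE|\log h_{m+1}-\log h_m|^p\le(2p)^p\,\EE\Big[\Big(\frac{|h_{m+1}-h_m|}{\min(h_m,h_{m+1})}\Big)^{1/2}\Big]
\le(2p)^p\big(2|A||B|\,C\rho^m\big)^{1/2}.$$
Summing over $m$ proves $(i)$.

$(ii)$ Apply Lemma~\ref{lem:mart} to $\ell^{(1)}$ and to each difference $\ell^{(j)}-\ell^{(j-1)}$, and add the results for $j\le m$. This gives
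\begin{equation}\label{eq:decm}
\ell_t^{(m)}-I_m=D_t^{(m)}+G_{t-1}^{(m)}-G_t^{(m)},
\end{equation}
where each term is a function of finitely many edges. Since $\sum_jj\rho^j<\infty$, both $D^{(m)}$ and $G^{(m)}$ converge in every $L^p$, and the decomposition follows. If $D'$ comes from another such decomposition, then $\sum_{t\le n}(D_t-D'_t)$ is bounded in $L^2$. Its second moment is $n\EE(D_1-D_1')^2$, so $D=D'$.

$(iii)$ For integers $a\le b$ put $i_{a,b}=\sum_{t=a+1}^b\ell_t^{(t-a)}$. By $(i)$ and $(ii)$,
\begin{equation}\label{eq:in}
i_{0,n}=\log\frac{P_{Z_0}(Y_1^n\|X_1^n)}{P_{Z_0}(Y_1^n)}=nI+\sum_{t=1}^nD_t+O_*(1).
\end{equation}
By Lemma~\ref{lem:compare}$(b)$ with $\clG$ trivial, the logarithm in (\ref{eq:V}) differs from $i_{0,n}$ by $O_*(1)$ under $\PP_\mu$. Its mean is $I(X_1^n\to Y_1^n)$, which is therefore $nI+O(1)$. Finally,
$$\frac1n\EE_\mu\Big(\sum_{t\le n}D_t\Big)^2=\EE_\mu\Big[\frac1n\sum_{t\le n}D_t^2\Big]\to V$$
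by the $L^1$ ergodic theorem. This proves (\ref{eq:V}).

$(iv)$ Work in affine coordinates on a closed ball in $\Theta(\clE)$. There $\pi$ is a positive rational function of $\theta$. A possible event determined by $T_1^m$ has a probability $F(\theta)$ that is a sum of products $\pi(z)\theta(e_1)\cdots\theta(e_m)$. Hence $|\log F|\le Cm$, and every derivative of $F$ of order $j$ is bounded by $Cm^jF$. Here and below $C$ may depend on $j$. It follows that the derivatives of $F\log F$ of order $j$ are bounded by $Cm^{j+1}F$. Since $I_m$ is a signed sum of four entropies of functions of $T_1^m$, we obtain $\|I_m\|_{C^j}\le Cm^{j+1}$.

On the other hand, $\|I_{m+1}-I_m\|_{C^0}\le C\rho^m$ by $(i)$. The Landau--Kolmogorov inequality on a ball, $\|g\|_{C^j}\le C\|g\|_{C^0}^{1/2}\|g\|_{C^{2j}}^{1/2}$, now gives
$$\|I_{m+1}-I_m\|_{C^j}\le Cm^{j+1/2}\rho^{m/2}.$$
This is summable, so $I_m\to I$ in $C^j$ for every $j$.

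For (\ref{eq:deriv}), let $\EE_\epsilon$ denote stationary expectation under $\theta(1+\epsilon\phi)$. The derivative of a conditional log-probability has mean zero. So in differentiating $I_m$ at $\epsilon=0$ we may keep the function $\ell^{(m)}$ fixed at its value for $\theta$. Identity (\ref{eq:decm}) holds along every path of the graph, so
$$\EE_\epsilon\ell_1^{(m)}-I_m(\theta)=\EE_\epsilon D_1^{(m)}=\epsilon\,\EE_\epsilon\psi,
\qquad\psi=\EE[D_1^{(m)}\phi(T_1)|\clF_0].$$
Here $\psi$ is a fixed function of finitely many edges, so $\EE_\epsilon\psi\to\EE\psi$ as $\epsilon\to0$. The derivative of $I_m$ is thus $\EE[D_1^{(m)}\phi(T_1)]$. Let $m\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:mle}$(i)$ and $(ii)$}

By Lemma~\ref{lem:mart} with $m=1$, each $N_n(e)-n\pi(z)\theta(e)$ is a martingale with bounded increments plus a bounded term. It is therefore $O_*(\sqrt n)$. Let $\Omega_n$ be the event that $|N_n(e)/n-\pi(z)\theta(e)|\le\delta$ for all $e\in\clE$, where $\delta>0$ is small and fixed. Azuma's inequality gives $\PP(\Omega_n^c)\le Ce^{-n/C}$. On $\Omega_n$ the model $\hat\theta_n$ lies in a fixed compact convex subset of $\Theta(\clE)$. Since $0\le\hat I_n\le\log|B|$, the complement of $\Omega_n$ contributes only exponentially small terms to the moment bounds. We therefore work on $\Omega_n$, where $v_n=\hat\theta_n-\theta=O_*(n^{-1/2})$.

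Let $\phi$ satisfy $\EE[\phi(T_1)|Z_0]=0$. Then
\begin{equation}\label{eq:score}
J(v_n,\theta\phi)=\sum_z\frac{\pi(z)}{N_n(z)}\sum_{t=1}^n\mathbb I_{\{Z_{t-1}=z\}}\phi(T_t)
=\frac1n\sum_{t=1}^n\phi(T_t)+O_*\Big(\frac1n\Big).
\end{equation}
Indeed, each inner sum is a martingale of size $O_*(\sqrt n)$, and $n\pi(z)/N_n(z)=1+O_*(n^{-1/2})$. Every tangent vector has the form $\theta\phi$, and $\EE\phi(T_1)^2=J(\theta\phi,\theta\phi)$. So Lemma~\ref{lem:limit} and the Cram\'er--Wold device show that
\begin{equation}\label{eq:gauss}
\sqrt n\,v_n\weakly\xi,\quad\text{a standard Gaussian vector for the inner product }J.
\end{equation}

We have $\EE[\bar D(T_1)|Z_0]=0$, and (\ref{eq:deriv}) says that the differential of $I$ at $\theta$ is $v\mapsto J(v,\theta\bar D)$. Taylor's theorem gives $\hat I_n-I=J(v_n,\theta\bar D)+O(|v_n|^2)$. Part $(i)$ follows from (\ref{eq:score}) and Lemma~\ref{lem:limit}.

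If $\sigma^2=0$, the differential vanishes. Then $2n(\hat I_n-I)$ equals the Hessian form evaluated at $\sqrt n\,v_n$, up to an error $O(n|v_n|^3)$. Part $(ii)$ follows from (\ref{eq:gauss}). \qed

\subsection{Proof of Proposition~\ref{prop:null}}

For a Markov pair, $Z_{m-1}$ is a function of $(Z_0,X_1^{m-1},Y_1^{m-1})$. Hence
$$I_m=H(Y_m|Z_0,Y_1^{m-1})-H(Y_m|Z_{m-1},X_m).$$
The second term does not depend on $m$. The first is nondecreasing in $m$, because
$$H(Y_m|Z_{-1},Y_0^{m-1})\ge H(Y_m|Z_{-1},Z_0,Y_0^{m-1})=H(Y_m|Z_0,Y_1^{m-1}).$$
So $I_m\uparrow I$. All states in $Z_0\cdot Y_1^{m-1}$ are siblings, so $[Z_{m-1}]$ is a function of $(Z_0,Y_1^{m-1})$. This gives $I_m\le K$, and therefore $I\le K$.

For a context $j=(z,a)$, let $\omega_j$ be its stationary probability and $q_j$ the law of $Y_1$ given it. Let $j=(z,a)$ and $j'=(z',a')$ be distinct contexts with $z,z'\in z_0\cdot u$, and let $m-1$ be the length of $u$. The number $I_m$ is the mean relative entropy of $q_{(Z_{m-1},X_m)}$ with respect to the conditional law of $Y_m$ given $(Z_0,Y_1^{m-1})$. The event
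$$\{Z_0=z_0,\ Y_1^{m-1}=u,\ (Z_{m-1},X_m)=j\}$$
and its counterpart for $j'$ each have probability at least $1/C$. That conditional law is the same on both events. Pinsker's inequality and the triangle inequality therefore give $|q_j-q_{j'}|^2\le CI_m\le CI$.

There are finitely many pairs of contexts. By following chains of siblings, we obtain the same bound for any two contexts in one class. Let $c(j)$ be the class of $j$, and let $\bar q_c$ be the $\omega$-weighted average of the $q_j$ in class $c$. Since $\bar q_c\ge1/C$ on its support,
\begin{equation}\label{eq:K}
K=\sum_j\omega_j\KL(q_j\|\bar q_{c(j)})\le C\max_j|q_j-\bar q_{c(j)}|^2\le CI .
\end{equation}
The last assertion of the proposition is the condition for $K$ to vanish. \qed

\subsection{Proof of Theorem~\ref{thm:test} and Theorem~\ref{thm:mle}$(iii)$}

Almost surely every edge is eventually observed. From then on the estimated classes are correct and $\hat\nu_n=\nu$. The ergodic theorem gives $\hat K_n\to K$ a.s., and Theorem~\ref{thm:test}$(ii)$ follows from Proposition~\ref{prop:null}.

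Now suppose $I=0$. Then all contexts $j$ in a class $c$ have the same law $q_j=\bar q_c$, supported on $b_c$ symbols. Use the smooth coordinates given by the factorization $\theta(z,a,b,z')=r(a|z)q_{(z,a)}(b)$. A tangent vector $v$ then has a component $\dot r$ and one component $v_j$ for each context, with $\sum_bv_j(b)=0$. Direct substitution gives
$$J(v,v)=\sum_{z,a}\pi(z)\frac{\dot r(a|z)^2}{r(a|z)}+\sum_j\omega_j\|v_j\|_{c(j)}^2,
\qquad\|v_j\|_c^2=\sum_b\frac{v_j(b)^2}{\bar q_c(b)} .$$
Let $\bar v_c$ be the $\omega$-weighted average of the $v_j$ in class $c$. Let $\Pi$ set $\dot r$ to zero and replace each $v_j$ by $v_j-\bar v_{c(j)}$. Then $\Pi$ is a $J$-orthogonal projection, and its rank is $\sum_c(n_c-1)(b_c-1)=\nu$.

Let $\theta'=\theta+v\to\theta$, and let $\omega'\to\omega$ be any weights. Write $q'_j$ for the output laws of $\theta'$, and $\bar q'_c$ for their $\omega'$-weighted averages. Then $q'_j-\bar q'_{c(j)}=v_j-\bar v_{c(j)}+o(|v|)$. The quadratic expansion of relative entropy gives
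\begin{equation}\label{eq:quad}
\sum_j\omega'_j\KL(q'_j\|\bar q'_{c(j)})=\tfrac12J(\Pi v,\Pi v)+o(|v|^2).
\end{equation}

Take $\theta'=\hat\theta_n$ with the empirical weights. The left side of (\ref{eq:quad}) is then $\hat K_n$. By (\ref{eq:gauss}), $\Delta_n\weakly J(\Pi\xi,\Pi\xi)$, which has the $\chi^2(\nu)$ law. This proves Theorem~\ref{thm:test}$(i)$.

Next take $\omega'$ to be the stationary weights of $\theta'$, so that the left side of (\ref{eq:quad}) is $K(\theta')$. Near $\theta$ we have $K/C\le I\le K$. Hence the differential of $I$ vanishes at $\theta$, which means that $\sigma^2=0$. Moreover its Hessian lies between $\Pi/C$ and $\Pi$ as a quadratic form. So the Hessian has exactly $\nu$ nonzero eigenvalues, all in $(0,1]$. This proves Theorem~\ref{thm:mle}$(iii)$. \qed

\subsection{Proof of Theorem~\ref{thm:hmm}}

We first recall the standard mixture bound. For counts $n_1,\dots,n_d$ with sum $N$, the average of $\prod_ix_i^{n_i}$ over the simplex satisfies
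$$\binom{N+d-1}{d-1}^{-1}\binom N{n_1,\dots,n_d}^{-1}\ge(N+1)^{-(d-1)}\prod_i\theta_i^{n_i}$$
for every probability vector $(\theta_i)$; the left side is that average. Apply this with $d=s|\mathcal A|$ at each state along a hidden path, and sum over paths. The prior is invariant under relabeling of the states, and $2^{-s}\ge(n+1)^{-s}$. So every model on $\mathcal A$ with at most $s$ states satisfies
\begin{equation}\label{eq:mix}
W_{\mathcal A}(u_1^n)\ge(n+1)^{-s^2|\mathcal A|}P_z(u_1^n)\qquad\text{for all }z\text{ and }u_1^n.
\end{equation}

$(i)$ Both $(\Xp,\Yp)$ and $\Yp$ are outputs of $s$-state models. Condition on $Z_0$ and apply Lemma~\ref{lem:compare}$(a)$ to each of them, using (\ref{eq:mix}). This gives
\begin{equation}\label{eq:red}
\|n\tilde I_n-i_{0,n}\|_p\le C_p\,s^2|A||B|\log(n+1).
\end{equation}
Now use (\ref{eq:in}) and Lemma~\ref{lem:limit}.

$(ii)$ The numerator in $\ell_t^{(m)}$ conditions on more than the denominator, so $\EE\exp(-\ell_t^{(m)})\le1$. Fatou's lemma gives $\EE e^{-\ell_t}\le1$. If $I=0$, then $\EE[e^{-\ell_t}-1+\ell_t]\le0$, which forces $\ell_t=0$ a.s. By uniqueness $D_t=0$, and the claim follows from $(i)$.

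$(iii)$ Fix $m$. Let $\eta$ be the conditional law of $Z_0$ given $(Z_{-m},X_{-m+1}^0,Y_{-m+1}^0)$, and let $\eta'$ be its conditional law given $(Z_{-m},Y_{-m+1}^0)$. Then
\begin{equation}\label{eq:past}
i_{-m,n}-i_{-m,0}=\sum_{t=1}^n\ell_t^{(t+m)}=\log\frac{P_\eta(Y_1^n\|X_1^n)}{P_{\eta'}(Y_1^n)} .
\end{equation}
The ratio $M_n^{(m)}=W_{A\times B}(Y_1^n\|X_1^n)/P_\eta(Y_1^n\|X_1^n)$ is a nonnegative supermartingale with initial value $1$, for the filtration generated by $(Z_{-m},X_{-m+1}^n,Y_{-m+1}^n)$. By Ville's maximal inequality, $\PP(\sup_nM_n^{(m)}>1/\alpha)\le\alpha$. Averaging (\ref{eq:mix}) over $z\sim\eta'$ gives
$$n\tilde I_n\le\log M_n^{(m)}+\sum_{t=1}^n\ell_t^{(t+m)}+s^2|B|\log(n+1).$$

If $I=0$, then for each $n$ the middle sum tends to $0$ a.s.\ as $m\to\infty$, by the proof of $(ii)$. So on the event that the threshold is exceeded for some $n$, we have $\sup_nM_n^{(m)}>1/\alpha$ for all large $m$. By Fatou's lemma this event has probability at most $\alpha$. If $I>0$, then $\tilde I_n\to I$ a.s.\ by $(i)$, and the last claim follows. \qed

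\subsection{Proof of Theorem~\ref{thm:opt}}

{\em Local lower bounds.} Define $\sigma^2(\theta)=\EE(\EE[D_1|T_1])^2$ for every irreducible model. We show that $R(\check I,\theta)\ge\sigma^2(\theta)$, even if $\check I_n$ may use all of $T_1^n$. We may assume $\sigma^2>0$.

Consider the family $\theta_\epsilon=\theta(1+\epsilon\bar D)$ for $|\epsilon|\le\delta$, and put $\psi(\epsilon)=I(\theta_\epsilon)$. The function $\psi$ is smooth, and $\psi'(0)=\sigma^2$ by (\ref{eq:deriv}). The Fisher information in $T_1^n$ is
$$\mathcal I_n(\epsilon)=n\,\EE_\epsilon\Big[\frac{\bar D(T_1)^2}{(1+\epsilon\bar D(T_1))^2}\Big]+O(1).$$
Let $\lambda$ be a smooth density on $[-\delta,\delta]$ that vanishes at the endpoints and has finite Fisher information $\mathcal I(\lambda)$. The van Trees inequality \cite{GL} states that
$$\int\EE_\epsilon[\check I_n-\psi(\epsilon)]^2\lambda(\epsilon)\,d\epsilon\ \ge\ \frac{(\int\psi'\lambda)^2}{\int\mathcal I_n\lambda+\mathcal I(\lambda)} .$$
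Multiply by $n$, let $n\to\infty$, and then let $\delta\to0$. The right side tends to $\sigma^4/\sigma^2=\sigma^2$. This proves the inequality in $(i)$.

For $(ii)$, let $j\ge2$ and let $\theta^{[j]}$ be the model whose state at time $t$ is $T_{t-j+2}^t$. It is irreducible and generates the same pair. It has the same filtration and, by the Markov property, the same variables $\ell_t^{(m)}$. Hence it has the same $D_t$. Its edge at time $1$ is $T_{2-j}^1$, so by martingale convergence
$$\sigma^2(\theta^{[j]})=\EE\big(\EE[D_1|T_{2-j}^1]\big)^2\longrightarrow V\qquad\text{as }j\to\infty.$$
This proves the inequality in $(ii)$.

\medskip\noindent
{\em Attainment.} The expansions in Theorems~\ref{thm:mle}$(i)$ and~\ref{thm:hmm}$(i)$ are uniform on compact subsets of $\Theta(\clE)$. So $n\EE_\theta(\hat I_n-I)^2\to\sigma^2(\theta)$ and $n\EE_\theta(\tilde I_n-I)^2\to V(\theta)$ locally uniformly. The left sides are continuous in $\theta$, and hence so are the limits. It follows that $R(\hat I,\theta)=\sigma^2(\theta)$ and $R(\tilde I,\theta)=V(\theta)$. By (\ref{eq:V}), the number $V$ depends only on the law of the pair. This completes $(i)$ and $(ii)$.

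\medskip\noindent
{\em The upper bound in $(iii)$.} By (\ref{eq:past}), Lemma~\ref{lem:compare}$(b)$ and stationarity, all $a\le b\le c$ satisfy
\begin{equation}\label{eq:add}
\|i_{a,c}-i_{a,b}-i_{b,c}\|_2\le C_1'\log(2s),
\end{equation}
where $C_1',C_2',\ldots$ denote absolute constants. Take $b=0$ and $c=n$, and let $a\to-\infty$. This gives
\begin{equation}\label{eq:bias}
|\EE\,i_{0,n}-nI|\le C_1'\log(2s).
\end{equation}

Suppose that $F_1,F_2,\dots$ are functions of the edges in successive disjoint nonempty time intervals. Condition on the states at the two ends of the gap between intervals $a<b$. The definition of $\mathcal H(s,\tau)$ then gives $|\operatorname{Cov}(F_a,F_b)|\le2^{-\lfloor(b-a-1)/\tau\rfloor}\|F_a\|_2\|F_b\|_2$. Therefore
\begin{equation}\label{eq:cov}
\VAR\Big(\sum_aF_a\Big)\le5\tau\sum_a\|F_a\|_2^2 .
\end{equation}

For $j\ge0$, cut $(0,n]$ into consecutive intervals $(a,b]$ of length $2^j$, the last possibly shorter. Let $\Sigma_j$ be the sum of the corresponding $i_{a,b}$. Then $\Sigma_0=\sum_{t\le n}\ell_t^{(1)}$, and $\Sigma_j=i_{0,n}$ once $2^j\ge n$.

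The variable $\ell_t^{(1)}$ is a difference of logarithms of two conditional probabilities of $Y_t$. The reciprocal of each has mean at most $|B|$, so $\|\ell_t^{(1)}\|_2\le C_2'\log(2|B|)$. Also, $\Sigma_{j+1}-\Sigma_j$ is a sum of at most $n2^{-j}$ terms of the form in (\ref{eq:add}), and these depend on the edges in disjoint intervals. Applying (\ref{eq:cov}) at each level, we obtain
$$\sqrt{\VAR(i_{0,n})}\le\sqrt{5\tau n}\,\Big[C_2'\log(2|B|)+C_1'\log(2s)\sum_{j\ge0}2^{-j/2}\Big]\le C_3'\sqrt{\tau n}\,\log(2s|B|).$$
Together with (\ref{eq:bias}) and (\ref{eq:red}), this proves the upper bound.

\medskip\noindent
{\em The lower bound in $(iii)$.} Let $S=\{0,1\}$. At each step, with probability $1/\tau$, redraw the state from $\pi_\epsilon=(\frac12-\epsilon,\frac12+\epsilon)$, and otherwise keep it. On functions of mean zero, $Q$ acts as multiplication by $1-1/\tau$, so the relaxation condition holds. Let the $X_t$ be independent fair bits, independent of the states, and put $Y_t=Z_t(1+X_t)$. Then $Y_t$ reveals $Z_t$, and it reveals $X_t$ exactly when $Z_t=1$. Hence $I=(\frac12+\epsilon)\log2$.

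By data processing, the relative entropy between the laws of the data for $\epsilon$ and for $0$ is at most
$$(1+n/\tau)\KL(\pi_\epsilon\|\pi_0)\le4\epsilon^2(1+n/\tau).$$
Take $\epsilon=\frac14(1+n/\tau)^{-1/2}$. By Pinsker's inequality the two laws are then within total variation distance $\frac12$. So the sum of the two risks of $\check I_n$ is at least $\frac12\epsilon\log2$, and one of them is at least $\frac14\epsilon\log2$. \qed

\end{document}
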